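\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cyclic}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Strongly Regular Cayley Graphs]
{A Short Proof of Wu's Criterion for Strongly Regular Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Wu \cite{Wu} for a union of
consecutive cyclotomic classes of prime power order to define a strongly
regular Cayley graph. The eigenvalues are read off from a periodicity of the
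Gauss periods, without being expanded in Gauss sums. The proof also shows that
one of the two conditions in the criterion implies the other.
\end{abstract}

\maketitle

\section{Introduction}

Background on strongly regular graphs may be found in \cite{BH}, and on their
construction by cyclotomy in \cite{MWX}. A simple $k$-regular graph on $v$
vertices, with $0<k<v-1$, is a {\it strongly regular graph} (srg) if the number
of common neighbors of two distinct vertices depends only on whether they are
adjacent. The {\it restricted eigenvalues} of a regular graph are the
eigenvalues of its adjacency matrix on the orthogonal complement of the all-one
vector. We use the following standard test \cite[Theorem~9.1.2]{BH}.

\begin{theorem}\label{srgequiv}
A regular graph which is neither complete nor edgeless is an srg if and only if
it has exactly two distinct restricted eigenvalues.
\end{theorem}

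For $D\subseteq\F_q^*$ with $-D=D$, the {\it Cayley graph} $\Cay(\F_q,D)$ joins
$x,y\in\F_q$ when $x-y\in D$. Schmidt and White \cite{SW} studied the case where
$D$ is a subgroup of $\F_q^*$. They gave a numerical criterion for strong
regularity, and conjectured that beyond the subfield and semi-primitive examples
there are only eleven sporadic ones. Most of these eleven were placed in infinite
families in \cite{FX, FMX, GXY}, by taking for $D$ a union of cyclotomic classes
and using the values of Gauss sums of index $2$ or $4$. For classes of prime
power order $p_1^m$, Wu \cite[Theorem~3.3]{Wu} then found necessary and
sufficient conditions for this construction to give an srg, valid for every even
index.

Wu expands the eigenvalues in Gauss sums, writes the Gauss sums in an integral
basis of the decomposition field of the characteristic, and simplifies the result
by quadratic relations among the basis elements \cite{T}. A Fourier transform on
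$\Z/p_1^m\Z$ finishes the proof. A second approach is that of Momihara
\cite{Mo}, who passes from the case $m=1$, covered by \cite{SW}, to general $m$
by evaluating quotients of Gauss sums over different fields. This involves
comparing their prime ideal factorizations and identifying a root of unity.

The proof given here stays in one finite field and works with the Gauss periods,
which are rational integers. The Frobenius map forces all but $p_1$ of them to
repeat with period $p_1^{m-1}$ (Lemma~\ref{periodic}). As a result, the
restricted eigenvalues are the remaining $p_1$ periods plus a constant, and they
satisfy a simple quadratic identity (Theorem~\ref{eigen}). Wu's criterion,
Theorem~\ref{srgcond} below, follows from this identity by the integrality
argument of \cite{SW, Wu}. In Section~4 we recover the three families of
\cite{Wu}.

\section{Gauss sums}

Throughout, $p$ and $p_1$ are distinct primes, $m\geq 1$, $N=p_1^m$,
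$f=\ord_N(p)$, $w=\phi(N)/f$ and $q=p^f$. We write $\cyclic{p}$ for the subgroup
generated by $p$ in $(\Z/N\Z)^*$. The hypotheses are those of \cite{Wu}:
\begin{equation}\label{hyp}
-1\notin\cyclic{p},\qquad \gcd(p(p-1),N)=1,\qquad w\mid(p_1-1).
\end{equation}
Put $n=p_1^{m-1}$ and $\tilde f=(p_1-1)/w$, so that $f=n\tilde f$.

Since $p(p-1)$ is even, $p_1$ is odd and $(\Z/N\Z)^*$ is cyclic. So $\cyclic{p}$
contains every subgroup whose order divides $f$. Applying this to $\{\pm1\}$, and
to the subgroup of order $n$, we find that {\it $f$ is odd} and that
\begin{equation}\label{kernel}
1+p_1z\in\cyclic{p}\quad\text{for all } z\in\Z.
\end{equation}
Thus $\cyclic{p}$ is the full preimage of the subgroup $H$ generated by $p$ in
$(\Z/p_1\Z)^*$, and $H$ has order $\tilde f$ and index $w$.

Let $\xi_e=\exp(2\pi i/e)$ and $\psi(x)=\xi_p^{\Tr(x)}$, where $\Tr$ is the trace
from $\F_q$ to $\F_p$. For $X\subseteq\F_q$ write $\psi(X)=\sum_{x\in X}\psi(x)$.
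If $\chi$ is a multiplicative character of $\F_q$ of order $N$, its
{\it Gauss sum} $g(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x)$ satisfies
\begin{equation}\label{abs}
|g(\chi)|^2=q;
\end{equation}
see \cite[Section~1.1]{BEW}. As in \cite{Wu}, let $r$ be the largest integer for
which $p^{-r}g(\chi)$ is an algebraic integer, and let
$$s=f-2r.$$

The proof of the criterion uses only this definition of $r$. To apply the
criterion one also wants the value of $r$, which Wu quotes from \cite{FYL}. We
include the computation, which can also be found in \cite[Section~2]{Mo}. In it,
residues are identified with their least positive representatives.

\begin{lemma}\label{pPower}
Let $b$ be the minimum of $\frac1{p_1}\sum_{z\in Z}z$ over the cosets $Z$ of $H$
in $(\Z/p_1\Z)^*$. Then, for every $\chi$ of order $N$,
$$r=\frac{f-\tilde f}{2}+b\qquad\text{and}\qquad s=\tilde f-2b.$$
\end{lemma}

\begin{proof}
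We use Stickelberger's theorem \cite[Section~11.2]{BEW} in the following form.
Normalize the valuations of $\Q(\xi_N,\xi_p)$ above $p$ so that $p$ has value
$1$. Then the values they take on $g(\chi)$ are exactly the numbers
$\frac1N\sum_{t\in T}t$, where $T$ is a coset of $\cyclic{p}$ in $(\Z/N\Z)^*$.

By (\ref{kernel}), these cosets are the sets
$T=\{z+p_1y\mid z\in Z,\ 0\le y<n\}$ with $Z$ a coset of $H$, and
$$\frac1N\sum_{t\in T}t=\frac1{p_1}\sum_{z\in Z}z+\frac{\tilde f(n-1)}{2}.$$
Both terms on the right are integers: the first because $pZ=Z$ and
$p\not\equiv1\pmod{p_1}$, and the second because $n$ is odd. Hence $r$ is the
least of these numbers.
\end{proof}

\section{Cyclotomic classes and strongly regular Cayley graphs}

Fix a primitive element $\gamma$ of $\F_q$. For $a\in\Z/N\Z$, the
{\it cyclotomic class} $C_a$ and the {\it Gauss period} $\tau_a$ are
$$C_a=\gamma^a\cyclic{\gamma^N},\qquad \tau_a=\psi(C_a).$$
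As $\gcd(N,p-1)=1$, we have $\F_p^*\subseteq C_0$, so $C_a$ is a union of cosets
of $\F_p^*$. In particular $-C_a=C_a$. Also $\tau_a\in\Z$, because
$\psi(x\F_p^*)$ equals $p-1$ or $-1$ for each $x\in\F_q^*$.

\begin{lemma}\label{periodic}
We have $\tau_{pa}=\tau_a$ for all $a$, and $\tau_{a+n}=\tau_a$ whenever
$n\nmid a$.
\end{lemma}

\begin{proof}
The map $x\mapsto x^p$ preserves the trace and takes $C_a$ bijectively to
$C_{pa}$, which gives the first claim. If $n\nmid a$, then $\gcd(p_1a,N)$ divides
$n$, so $p_1az\equiv n\pmod N$ for some $z$. Then $a+n\equiv(1+p_1z)a\pmod N$,
and $1+p_1z$ is a power of $p$ modulo $N$ by (\ref{kernel}).
\end{proof}

The connection set under study is
\begin{equation}\label{DefD}
D=C_0\cup C_1\cup\cdots\cup C_{n-1}.
\end{equation}
The graph $\Cay(\F_q,D)$ is undirected and regular of valency $(q-1)/p_1$, so it
is neither complete nor edgeless. Define
$$x_j=p^{-r}(\tau_{nj}-\tau_0),\qquad j\in\Z/p_1\Z.$$
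Then $x_0=0$, and by Lemma~\ref{periodic}, $x_j$ is constant on each coset of
$H$.

\begin{theorem}\label{eigen}
With the notation above, the following hold.
\begin{enumerate}
\item The restricted eigenvalues of $\Cay(\F_q,D)$ are the numbers
$\psi(D)+p^rx_j$, $j\in\Z/p_1\Z$. In particular, at most $w+1$ of them are
distinct.
\item The $x_j$ are integers with greatest common divisor $1$, and
\begin{equation}\label{quad}
p_1\sum_j x_j^2-\Bigl(\sum_j x_j\Bigr)^2=(p_1-1)p^s.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The nontrivial additive characters $x\mapsto\psi(\gamma^ax)$ form a basis of
eigenvectors for the orthogonal complement of the all-one vector. Their
eigenvalues are
$$\psi(\gamma^aD)=\tau_a+\tau_{a+1}+\cdots+\tau_{a+n-1}.$$
The subscripts form a complete residue system modulo $n$. Exactly one of them is
a multiple $nj$ of $n$, and by Lemma~\ref{periodic} the other terms add up to
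$\tau_1+\cdots+\tau_{n-1}=\psi(D)-\tau_0$. Hence
$\psi(\gamma^aD)=\psi(D)+p^rx_j$. Taking $a=nj$ shows that every $j$ occurs.

(2) Let $\chi$ have order $N$. Put $\xi=\chi(\gamma)$, and let $\zeta=\xi^n$, a
primitive $p_1$-th root of unity. Then
$$g(\chi)=\sum_{a=0}^{N-1}\tau_a\xi^a
=\sum_{i=0}^{n-1}\xi^i\sum_{j=0}^{p_1-1}\tau_{i+nj}\,\zeta^j.$$
Since $\sum_j\zeta^j=0$, Lemma~\ref{periodic} shows that the inner sum vanishes
for $i\neq0$. For $i=0$ we may subtract $\tau_0$ from each coefficient. Therefore
\begin{equation}\label{gx}
p^{-r}g(\chi)=\sum_{j=1}^{p_1-1}x_j\zeta^j.
\end{equation}
Now $\zeta,\ldots,\zeta^{p_1-1}$ is an integral basis of $\Q(\zeta)$
\cite[Section~13.2]{IR}. So the definition of $r$ says that the rational numbers
$x_j$ are integers, not all divisible by $p$. Let $d$ be their greatest common
divisor. By (\ref{abs}) and (\ref{gx}),
\begin{equation}\label{flat}
\Bigl|\sum_j x_j\zeta^j\Bigr|^2=p^s.
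\end{equation}
Thus the rational number $p^s/d^2$ is an algebraic integer. As $p\nmid d$, we get
$d=1$.

By varying $\chi$, we see that (\ref{flat}) holds for every $p_1$-th root of
unity $\zeta\neq1$. Orthogonality now gives
\[
p_1\sum_j x_j^2=\sum_{\zeta^{p_1}=1}\Bigl|\sum_j x_j\zeta^j\Bigr|^2
=\Bigl(\sum_j x_j\Bigr)^2+(p_1-1)p^s.\qedhere
\]
\end{proof}

We come to the main theorem. Apart from its last sentence, it is
\cite[Theorem~3.3]{Wu}.

\begin{theorem}\label{srgcond}
Assume {\rm(\ref{hyp})}, and let $D$ be given by {\rm(\ref{DefD})}. Then
$\Cay(\F_q,D)$ is an srg if and only if some integer $\ell$ with
$1\le\ell\le w-1$ satisfies
\begin{equation}\label{cond1}
\frac{p^r(1-p_1)\ell}{w}\equiv\pm1\pmod{p_1}
\end{equation}
and
\begin{equation}\label{cond2}
p^s=\frac{\ell}{w}\left(p_1-\frac{(p_1-1)\ell}{w}\right).
\end{equation}
Moreover, {\rm(\ref{cond2})} implies {\rm(\ref{cond1})}.
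\end{theorem}

\begin{proof}
In terms of $u=\ell\tilde f$, condition (\ref{cond1}) reads
$p^ru\equiv\pm1\pmod{p_1}$, and (\ref{cond2}) reads
\begin{equation}\label{condu}
p_1u-u^2=(p_1-1)p^s.
\end{equation}
If (\ref{condu}) holds, then $u^2\equiv p^s$, and so
$(p^ru)^2\equiv p^f\equiv1\pmod{p_1}$. Since $p_1$ is prime, (\ref{cond1})
follows.

By Theorems~\ref{srgequiv} and \ref{eigen}(1), the graph is an srg if and only if
the $x_j$ take exactly two values. Suppose that they do. One value is $x_0=0$, so
the other is $\pm1$ by Theorem~\ref{eigen}(2). It is taken on a union of $\ell$
cosets of $H$, where $1\le\ell\le w$, hence $u=\ell\tilde f$ times. Then
(\ref{quad}) becomes (\ref{condu}). If $\ell$ were $w$, we would have $u=p_1-1$
and $s=0$, whereas $s=f-2r$ is odd. So $\ell\le w-1$.

Conversely, suppose that (\ref{condu}) holds with $1\le\ell\le w-1$. Comparison
with (\ref{quad}) gives $(\sum_jx_j)^2\equiv u^2\pmod{p_1}$, so
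$\sum_jx_j\equiv\pm u\pmod{p_1}$. We can therefore choose $\delta\in\{1,-1\}$ and
$c\in\Z$ so that the $p_1$ integers $y_j=\delta x_j+c$ have sum $u$. The left side
of (\ref{quad}) equals $\frac12\sum_{i,j}(x_i-x_j)^2$, so it does not change when
the $x_j$ are replaced by the $y_j$. Hence $p_1\sum_jy_j^2-u^2=p_1u-u^2$, that is,
$\sum_jy_j^2=u$. It follows that
$$\sum_j y_j(y_j-1)=0.$$
Every term is nonnegative, so every $y_j$ is $0$ or $1$. Both values occur because
$0<u<p_1$. Thus the $x_j$ take exactly two values.
\end{proof}

\begin{Rem}\label{transversal}
Let $I$ be any complete residue system modulo $n$, and let
$D_I=\bigcup_{i\in I}C_i$. Every translate $a+I$ is again a complete residue
system, so the proof of Theorem~\ref{eigen}(1) gives
$\psi(\gamma^aD_I)=\psi(D)+p^rx_j$, where $nj$ is the multiple of $n$ in $a+I$.
All $j$ occur as $a$ varies. Hence Theorem~\ref{srgcond} also holds with $D_I$ in
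place of $D$.
\end{Rem}

The reduction to $m=1$ in \cite[Corollary~3.5]{Wu} follows at once.

\begin{coro}\label{updown}
Assume {\rm(\ref{hyp})}, and let $\tilde D$ be the subgroup of index $p_1$ in
$\F_{p^{\tilde f}}^*$. Then $\Cay(\F_q,D)$ is an srg exactly when
$\Cay(\F_{p^{\tilde f}},\tilde D)$ is one.
\end{coro}

\begin{proof}
The group $H$ has odd order $\tilde f$ and index $w$, so (\ref{hyp}) also holds
for $m=1$, with the same $w$. By Lemma~\ref{pPower}, $s=\tilde f-2b$ does not
depend on $m$. Neither, then, does condition (\ref{cond2}).
\end{proof}

\section{Infinite families of strongly regular Cayley graphs}

We recover the three families of \cite[Section~4]{Wu}. In each, $p$ has odd order
$\tilde f>1$ modulo $p_1$, and $p_1^2\nmid(p^{\tilde f}-1)$. So
$\ord_{p_1^m}(p)=\tilde fp_1^{m-1}$, and (\ref{hyp}) holds for every $m\ge1$. To
see that $\Cay(\F_q,D)$ is an srg for every $m$, it is enough to check
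(\ref{condu}).

\begin{example}
Take $p=11$ and $p_1=43$. Here $\tilde f=7$, $w=6$ and
$11^7-1=43\cdot453190$, with $43\nmid 453190$. The cosets of
$H=\{1,4,11,16,21,35,41\}$ have sums $3\cdot43$ or $4\cdot43$, so $b=3$ and $s=1$.
For $\ell=3$ we have $u=21$, and (\ref{condu}) is $21\cdot22=42\cdot11$.
\end{example}

\begin{example}
Take $p=5$ and $p_1=31$. Here $\tilde f=3$, $w=10$ and $5^3-1=4\cdot31$. The
elements of $H=\{1,5,25\}$ add up to $31$, so $b=1$ and $s=1$. For $\ell=2$ we
have $u=6$, and (\ref{condu}) is $6\cdot25=30\cdot5$.
\end{example}

\begin{example}
Take $p=2$ and $p_1=127=2^7-1$. Here $\tilde f=7$ and $w=18$. The elements of
$H=\{1,2,4,\ldots,64\}$ add up to $127$, so $b=1$ and $s=5$. For $\ell=9$ we have
$u=63$, and (\ref{condu}) is $63\cdot64=126\cdot2^5$.
\end{example}

\section{Concluding remarks}

The simplification comes from Lemma~\ref{periodic}. Its first assertion is
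classical, and the passage to the second is a multiplier argument of the kind
familiar from difference sets. The second assertion is the counterpart, for Gauss
periods, of the fact that $g(\chi)\in\Q(\xi_{p_1})$, on which \cite{FX, GXY, Wu}
rely. The unique multiple of $p_1^{m-1}$ among the subscripts also appears in the
computations of \cite{FX, Wu}. Stating the fact for the periods makes those
computations unnecessary, and with them the decomposition field, its integral
basis and the relations from \cite{T}. The only property of Gauss sums needed for
Theorem~\ref{srgcond} is (\ref{abs}); Stickelberger's theorem serves, as in
\cite{Wu}, to evaluate $r$.

The idea behind the last step, that integers whose sum equals the sum of their
squares must be $0$ or $1$, is taken from Schmidt and White \cite{SW} and from
\cite{Wu}. Here it is applied to $p_1$ integers and needs only the identity
(\ref{quad}). The primality of $p_1$ is what makes (\ref{cond1}) redundant. The
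constructions of \cite{FMX, Mo} also cover orders $N$ with more than one prime
factor, which we have not considered.

\end{document}
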